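\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}

\newcommand{\squareA}{\draw (0,0) rectangle (1,1);
\draw [red, very thick] (0.5,0) arc (180:90:0.5);
\draw [red, very thick] (0.5,1) arc (0:-90:0.5);}
\newcommand{\squareB}{\draw (0,0) rectangle (1,1);
\draw [red, very thick] (0.5,0) arc (0:90:0.5);
\draw [red, very thick] (0.5,1) arc (180:270:0.5);}

\begin{document}

\title{Strand algebras, contact categories and half-bypasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mathews' theorem that the contact category algebra of a quadrangulated surface is the homology of a strand algebra. Generators on both sides are described by runs of consecutive sides around each square, and multiply by concatenation. The contact structures are built explicitly from halves of bypasses. The proof needs neither Honda's gluing theorem nor the Lipshitz--Ozsv\'{a}th--Thurston computation of the homology of the strand algebra.
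\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Mathews \cite{Me19}, which identifies an algebra from 3-dimensional contact topology with one from bordered Floer theory. The theorem has since been used to study contact invariants of bordered manifolds \cite{MV}.

\begin{thm}
\label{thm:main}
For every arc diagram $\ZZ$, with associated quadrangulated surface $(\Sigma,Q)$, the contact category algebra and the homology of the strand algebra are isomorphic as unital $\Z_2$-algebras:
\[
CA(\Sigma,Q) \cong H(\A(\ZZ)).
\]
\end{thm}

Our proof rests on one combinatorial notion. The four steps adjacent to a matched pair of $\ZZ$ are the four sides of a square of $Q$. A \emph{run} is a list of at most four consecutive sides, in anticlockwise order. Both algebras have a basis described by compatible choices of a run in each square, and both multiply by concatenating runs.

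On the contact side, a run is an instruction for stacking halves of bypasses over a square. The resulting columns fit together into a contact structure on $\Sigma \times [0,1]$. Any compact part of its universal cover lies in a ball built by attaching trivial bypasses, so it is tight. A count shows that there are no other tight structures. Pulling the columns apart at an intermediate level then gives the product formula.

On the Floer side, the first and last letters of a run say where strands begin and end. Diagrams which cover a step twice cancel in homology. What remains is a sum of tensor products of complexes with at most three generators each.

The proof in \cite{Me19}, the only one of which we are aware, depends on two substantial theorems. One is Honda's gluing theorem for tight contact structures \cite{Hon02}. The other is the computation by Lipshitz--Ozsv\'{a}th--Thurston of $H(\A(\ZZ))$ for a pointed matched circle \cite{LOT15}, which must be transferred to arc diagrams. That proof then compares a table of tight cubes with a table of strand fragments, and analyses their products. Here both theorems and both tables are dispensed with. The only results we quote are standard facts about convex surfaces, listed in section \ref{sec:convex}.

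Several ideas are borrowed. The dictionary between squares and matched pairs, the decomposition into cubes, and the use of Euler classes to tell contact structures apart come from \cite{Me19}, which also remarks that strands can be viewed as bypasses. Spanning trees were used to recognise connected dividing sets by K\'{a}lm\'{a}n--Mathews \cite{KM}, and bypasses on balls are tested for tightness by counting sutures in \cite{Me10}. Section \ref{sec:strands} reproves known results by familiar devices: cancellation of a crossing (compare \cite{DM, LOT15, Me21}) and tensor decomposition over matched pairs (see \cite{Me21}). Runs resemble the words in the generalised torus algebra of \cite[ch. 11]{LOT18}. What we add is the organisation of both sides by runs, and the half-bypass construction, which yields existence, tightness and multiplication together.

Section \ref{sec:contact} computes the contact category algebra, and section \ref{sec:strands} the homology of the strand algebra. Theorem \ref{thm:main} follows in section \ref{sec:correspondence}.

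\section{Contact structures over quadrangulated surfaces}
\label{sec:contact}

\subsection{Arc diagrams and quadrangulations}

We first recall the setting of \cite{Me19, Za09}. An \emph{arc diagram} $\ZZ$ consists of finitely many oriented segments, each carrying some points called \emph{places}, and a partition of the places into \emph{matched pairs}. Oriented surgery on all the pairs must produce no circle. The places cut the segments into \emph{steps}. A step is \emph{interior} if it lies between two places, and \emph{exterior} otherwise. We write $a^-$ and $a^+$ for the steps before and after a place $a$.

For each pair $p=\{v,w\}$ take an oriented square, also called $p$, with corners $v,n,w,n'$ in anticlockwise order. The corners $v,w$ are positive and $n,n'$ are negative. Number the sides by $\Z/4$ and label them by steps, as follows.
\[
\begin{array}{c|cccc}
\text{side} & n'v & vn & nw & wn' \\ \hline
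\text{number} & 0 & 1 & 2 & 3 \\
\text{step} & v^- & v^+ & w^- & w^+
\end{array}
\]
Each interior step $e$ labels one odd side and one even side. Glue these, respecting signs of corners, to form an arc $A_e$. The result is the quadrangulated surface $(\Sigma,Q)$. The surgery condition says that all corners lie on $\partial\Sigma$; in particular, no square is glued to itself. We move the ends of the $A_e$ slightly along $\partial \Sigma$ so that these arcs are disjoint.

Give each square a \emph{state} $s_p \in \{0,1\}$. The \emph{basic dividing set} $\Gamma_s$ has two arcs in each square, joining midpoints of sides. They cut off the positive corners if $s_p=0$, and the negative corners if $s_p=1$; see figure \ref{fig:squares}. The regions $R_\pm$ of $\Sigma \setminus \Gamma_s$ take the signs of the corners. All the $\Gamma_s$ agree near $\partial\Sigma$ and near the $A_e$. They are pairwise non-isotopic. Indeed, if $V_+$ is the set of positive vertices, the diagonals $vw$ form a basis of $H_1(\Sigma,V_+)$, and those with $s_p=1$ span the image of $H_1(R_+,V_+)$.

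\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.25]
\squareA
\node [below left] at (0,0) {$v$}; \node [below right] at (1,0) {$n$};
\node [above right] at (1,1) {$w$}; \node [above left] at (0,1) {$n'$};
\node [left] at (0,0.5) {$0$}; \node [below] at (0.5,0) {$1$};
\node [right] at (1,0.5) {$2$}; \node [above] at (0.5,1) {$3$};
\begin{scope}[xshift=2.4cm]
\squareB
\node [below left] at (0,0) {$v$}; \node [below right] at (1,0) {$n$};
\node [above right] at (1,1) {$w$}; \node [above left] at (0,1) {$n'$};
\end{scope}
\begin{scope}[xshift=5.6cm, yshift=0.5cm] \squareA \end{scope}
\begin{scope}[xshift=5.6cm, yshift=-0.5cm] \squareA \end{scope}
\node at (5.2,1.1) {$p$}; \node at (5.2,-0.1) {$q$};
\node [left] at (5.6,0.5) {$+$};
\draw [->] (6.9,0.5) -- (7.5,0.5);
\begin{scope}[xshift=7.8cm, yshift=0.5cm] \squareB \end{scope}
\begin{scope}[xshift=7.8cm, yshift=-0.5cm] \squareB \end{scope}
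\end{tikzpicture}
\caption{Left: a square in state $1$ and in state $0$. Right: a bypass changes the states of two adjacent squares $p,q$ from $(1,0)$ to $(0,1)$.}
\label{fig:squares}
\end{center}
\end{figure}

\subsection{Convex surfaces and the contact category algebra}
\label{sec:convex}

Let $M(\Gamma_s,\Gamma_t)$ be $\Sigma \times [0,1]$ with sutures $\Gamma_s$ on the bottom, $\Gamma_t$ on the top, and one vertical suture over each component of $\partial\Sigma \setminus \partial\Gamma_s$. When corners are rounded, each vertical suture becomes an arc which crosses its whole component, moving clockwise (against the orientation of $\partial \Sigma$) as it descends.

The \emph{contact category algebra} $CA(\Sigma,Q)$ has as $\Z_2$-basis the isotopy classes of tight contact structures on all the $M(\Gamma_s,\Gamma_t)$. The product $\xi\xi'$ is obtained by stacking $\xi'$ on $\xi$. It is zero if the dividing sets do not match or the stack is overtwisted.

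For a surface $S$, we call a contact structure on $S \times \R$ \emph{invariant} if it is preserved by translation in the $\R$-coordinate $z$. It is then the kernel of $\beta + u\,dz$, for a 1-form $\beta$ and a function $u$ on $S$, and its dividing set is $u^{-1}(0)$. We use the following relative form of Giroux's flexibility \cite{Gi91}.

\begin{lem}
\label{lem:flex}
Let $\Gamma$ be a dividing set on a compact surface $S$, and let $K \supseteq \partial S$ be a closed set such that every component of $S \setminus K$ meets $\Gamma$. An invariant contact structure with dividing set $\Gamma$, given near $K$, extends to such a structure over $S$. The extension is unique up to isotopy through extensions.
\end{lem}

\begin{proof}
We may fix $u$. The contact condition $\Omega(\beta) = u\,d\beta + \beta \wedge du > 0$ is convex in $\beta$, which gives uniqueness. For existence, extend $\beta$ so that $\Omega(\beta)>0$ along $\Gamma$, and choose a 2-form $\omega$, compactly supported in $S \setminus K$, with $\Omega(\beta)+u^2\omega>0$. On each component of $S \setminus K$, cancel the integral of $\omega$ by adding a form of size $O(1/\delta)$ supported within distance $\delta$ of $\Gamma$. There $u^2=O(\delta^2)$, so the inequality survives for small $\delta$. Now $\omega=d\lambda$ with $\lambda$ vanishing near $K$, and $\Omega(\beta+u\lambda)=\Omega(\beta)+u^2 \omega>0$.
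\end{proof}

Fix an invariant structure $\zeta$ near $\partial\Sigma \cup \bigcup_e A_e$, with the common dividing set of the $\Gamma_s$ and with standard Legendrian boundary. As usual, we represent a contact structure on $M(\Gamma_s,\Gamma_t)$ by one which equals $\zeta$ near the side, and is invariant near the bottom and top. By lemma \ref{lem:flex}, only the dividing sets of the bottom and top matter.

These are the facts we quote.
\begin{enumerate}
\item[(F1)] Suppose disjoint discs cut a sutured manifold into balls, and the boundary of each disc crosses the sutures four times. In a tight contact structure the discs can be made convex with Legendrian boundary. Each then carries one of the two dividing sets with two arcs, and these dividing sets determine the tight structure up to isotopy. After cutting and rounding, each ball has a connected dividing set. For either dividing set on a disc, its two rounded copies join the four crossing points in the two different ways. (This is Legendrian realisation, Giroux's flexibility and criterion, and edge rounding \cite[sec. 3]{Hon00}, with Eliashberg's uniqueness theorem for the ball \cite{El92}.)

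\item[(F2)] Given an invariant structure over a disc with three parallel dividing arcs, one can attach a bypass from above across the three arcs. The structure is unchanged below the bypass and near the side. Above the bypass it is invariant, with dividing set turned clockwise through $60^\circ$ (\cite[lem. 3.12]{Hon00}; see also \cite[sec. 2.1.2]{HT}).

\item[(F3)] An invariant structure over a disc with no closed dividing curve is tight \cite{Gi91, Hon00}. If a bypass is attached to a tight ball and the dividing set remains connected, then the bypass is trivial and the ball remains tight \cite[secs. 1.3--1.4]{Hon02}.

\item[(F4)] If two invariant structures agree near the boundary of a surface, their relative Euler numbers differ by the difference of their values of $\chi(R_+)-\chi(R_-)$ \cite{Hon00}.
\end{enumerate}

\subsection{Runs}

A \emph{triple} $x=(s,h,t)$ consists of two assignments of states $s,t$ and a function $h$ from steps to non-negative integers which vanishes on exterior steps. A step or side is \emph{used} if $h$ is nonzero there. If $y=(t,h',r)$ is another triple, put $xy=(s,h+h',r)$.

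\begin{defn}
A \emph{run} in a square is a word $i,i+1,\ldots,i+\ell-1$ in its sides, where $0 \leq \ell \leq 4$. It goes from state $i \bmod 2$ to state $i+\ell \bmod 2$; there is one empty run for each state.

A triple $(s,h,t)$ is \emph{admissible} if $h \leq 1$ and, in each square $p$, the used sides are the letters of a run from $s_p$ to $t_p$.
\end{defn}

\begin{lem}
\label{lem:concat}
Suppose $x$, $y$ and $xy$ are admissible. Then in each square, a run for $x$ followed by a run for $y$ is a run for $xy$.
\end{lem}

\begin{proof}
We may assume both runs are nonempty. They are disjoint, so each has length less than $4$. Let the first end with $j-1$. The states match, so the second begins with $j$ or $j+2$, and we must exclude $j+2$.

In that case $j$ is in neither run: the first is too short, and the second would have to pass through $j-1$. Likewise $j+1$ is in neither run. So the runs are the single letters $j-1$ and $j-2$. The run for $xy$ must then be $j-2,j-1$, whose initial state differs from that of $x$, a contradiction.
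\end{proof}

\subsection{Cubes and spanning trees}

The discs $A_e \times [0,1]$ cut $M(\Gamma_s,\Gamma_t)$ into cubes $p \times [0,1]$. Each disc meets the rounded sutures four times, once on each edge. Choose a dividing set with two arcs on each disc, cut, and round. Every face of every cube then carries two arcs joining the midpoints of its edges.

Call a side face \emph{unused} if the arc from its top edge runs clockwise to a vertical edge, and \emph{used} otherwise. Exterior faces are unused. The two copies of a disc join their four points in different ways, but also have opposite senses of ``clockwise'', so they are both used or both unused. Thus the choices of dividing sets correspond to the triples $(s,h,t)$ with $h \leq 1$.

\begin{lem}
\label{lem:cubes}
All cubes have connected dividing sets if and only if $(s,h,t)$ is admissible.
\end{lem}

\begin{proof}
In the cube over $p$, the top corners $v,w$ and the bottom corners $n,n'$ span a tetrahedron, which has one edge in each face of the cube. Let $G$ be the graph formed by these four vertices and the edges which miss the dividing set. The dividing set bounds a regular neighbourhood of $G$ in the sphere. So it is connected precisely when $G$ is a tree, that is, when $G$ has three edges and they do not form a triangle.

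The edge $vw$ lies in $G$ when $t_p=1$, and $nn'$ when $s_p=0$. An odd side contributes its edge when used, and an even side when unused. Writing $h_i$ for the value of $h$ on side $i$, there are thus three edges precisely when
\[
s_p-t_p = h_1+h_3-h_0-h_2 .
\]
Every run satisfies this equation. Conversely, the equation prevents the used sides from being an opposite pair, so they form a cyclic interval. If its length is odd, the equation determines $s_p$ and $t_p$. If its length is even, the equation says $s_p=t_p$. Hence the only solutions not given by runs are the four intervals of length two with the wrong state. These give the four triangles: sides $0,1$ with state $1$ give $vnw$, sides $1,2$ with state $0$ give $n'vn$, and a half-turn gives the other two.
\end{proof}

\begin{prop} \
\label{prop:upper}
\begin{enumerate}
\item[(i)] The number of isotopy classes of tight contact structures on $M(\Gamma_s,\Gamma_t)$ is at most the number of admissible triples $(s,h,t)$.
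\item[(ii)] If $\Sigma$ is a disc and some $(s,h,t)$ is admissible, then $M(\Gamma_s,\Gamma_t)$ has connected sutures.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from (F1) and lemma \ref{lem:cubes}. In (ii) the cubes are joined in the pattern of a tree, and we reassemble them one face at a time. On a sphere with connected dividing set, the arcs outside a face pair its four points differently from the arcs inside. Two faces being glued have different pairings, so their outsides do too. Hence the outside arcs join into a single curve.
\end{proof}

\subsection{From half-bypasses to contact structures}

By lemma \ref{lem:flex}, extend $\zeta$ over each square $p$ to invariant structures $\zeta_p^0$ and $\zeta_p^1$, one for each state.

Let an interior step $e$ be an odd side of $p$ and an even side of $q$, say side $1$ of $p$ and side $0$ of $q$. Gluing $p$ to $q$ along $e$ alone gives a hexagon, with sides $p_2,p_3,p_0,q_1,q_2,q_3$ in anticlockwise order. With states $(1,0)$, its dividing set consists of three parallel arcs, the middle one joining $p_2$ to $q_1$. With states $(0,1)$, the middle arc joins $q_3$ to $p_0$. This is a clockwise turn of $60^\circ$, as in figure \ref{fig:squares}.

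So by (F2) and lemma \ref{lem:flex} there is a bypass attachment $\eta_e$ over the hexagon which equals $\zeta$ near the side, $\zeta_p^1 \cup \zeta_q^0$ for $z \ll 0$, and $\zeta_p^0 \cup \zeta_q^1$ for $z \gg 0$. Fix one for each $e$. Rescaling $z$ throughout, assume each is invariant where $|z| \geq 1/3$. We call the parts of $\eta_e$ over $p$ and $q$ its \emph{halves}. Each half changes the state of its square exactly as the corresponding letter of a run does.

Now let $x=(s,h,t)$ be admissible. We build a contact structure in three stages.
\begin{enumerate}
\item In each square $p$, choose a run for $x$ and give its letters strictly increasing integer heights. On the \emph{column} $p \times \R$, put the corresponding half-bypasses at these heights, and fill the remaining levels with $\zeta_p^0$ or $\zeta_p^1$.

\item The two halves of $\eta_e$ may now lie at different heights. Shear each column by a map $z \mapsto z-f_p$, where $f_p$ is a function on $p$ which is an integer constant near each $A_e$, so as to bring the two halves of each bypass level. This is possible because the $A_e$ are disjoint. The columns now fit together on $\Sigma \times \R$: near $A_e \times \R$ we see a translate of $\eta_e$ if $e$ is used, and $\zeta$ otherwise.

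\item A shear takes invariant structures to invariant structures with the same dividing set. So the result is invariant over a collar of $\partial\Sigma$. \emph{Normalise} it, using lemma \ref{lem:flex} in a thinner collar, so that it equals $\zeta$ near $\partial\Sigma$.
\end{enumerate}
We call the result a \emph{model} for $x$. It is invariant for large $|z|$, so truncating it gives a contact structure on $M(\Gamma_s,\Gamma_t)$.

\begin{prop}
\label{prop:tight}
Every model is universally tight.
\end{prop}

\begin{proof}
Suppose the lift of a model to the universal cover of a component contains an overtwisted disc. The squares of the cover are joined in the pattern of a tree, and the disc lies over the interior of a finite subtree. For each used arc $A_e$ on the frontier of this subtree, add the square beyond it. Over the added square keep only the half of $\eta_e$, extended invariantly upwards and downwards. This gives a structure built as above over a quadrangulated disc $T$, in which the added squares have runs of length one. It still contains the overtwisted disc.

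Since $T$ is a tree of squares, we can add integers to the $f_p$ so that they patch together to a function on $T$. Shear back by this function, and normalise in a collar of $\partial T$ missing the overtwisted disc. Each column has now merely been translated. The structure is therefore obtained from an invariant one by attaching the bypasses $\eta_e$ at integer heights. Bypasses at the same height involve different squares, so we may attach the bypasses one at a time, in order of height.

The initial dividing set crosses each arc of the tree once, so has no closed curve, and we start from a tight ball by (F3). After any number of attachments, each square has carried out an initial segment of its run. The triple so far is thus admissible, and the ball has connected sutures by proposition \ref{prop:upper}(ii). By (F3) the ball remains tight throughout, a contradiction.
\end{proof}

\subsection{Classification and stacking}

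To tell models apart, choose a vector field $\nu$ on $\Sigma$ along $A_e$, transverse to $A_e$ and tangent to the dividing set. For a contact structure $\xi=\ker\alpha$ on $M(\Gamma_s,\Gamma_t)$, the formula
\[
\sigma = \alpha(\partial_z)\,\nu - \alpha(\nu)\,\partial_z
\]
defines a section of $\xi$ over $A_e \times [0,1]$. An invariant contact structure is transverse to its dividing set, so $\sigma$ has no zeros on the boundary of this disc. Let $\varepsilon_e(\xi)$ be the signed number of zeros of $\sigma$. This relative Euler number is an isotopy invariant, and is additive under stacking.

\begin{lem}
\label{lem:euler}
There are constants $\kappa_e=\pm 2$ such that $\varepsilon_e = \kappa_e\, h(e)$ for every model of every admissible triple $(s,h,t)$.
\end{lem}

\begin{proof}
If $e$ is unused, the model is invariant near the disc and $\sigma$ has no zeros. If $e$ is used, the zeros are those arising in $\eta_e$; let $\kappa_e$ be their signed number.

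Consider one half of $\eta_e$, on the ball $p \times [-1,1]$. Extend $\sigma$ to a nonvanishing invariant section over the rest of $\partial p \times [-1,1]$. The top and bottom squares then have the same boundary section and opposite states. The two states have $\chi(R_+)-\chi(R_-)=1$ and $-1$, so by (F4) these squares together contribute $\pm 2$ to the Euler number of $\eta_e$ on the boundary sphere. That Euler number is zero, so $\kappa_e=\pm 2$.
\end{proof}

\begin{prop}
\label{prop:contact}
The algebra $CA(\Sigma,Q)$ has a basis $\xi_x$ indexed by admissible triples. If $xy$ is defined and admissible then $\xi_x\xi_y=\xi_{xy}$; otherwise $\xi_x\xi_y=0$.
\end{prop}

\begin{proof}
Let $\xi_x$ be the class of a model for $x$. These classes are tight by proposition \ref{prop:tight} and distinct by lemma \ref{lem:euler}. By proposition \ref{prop:upper}(i) there are no others. In particular, any tight structure on $M(\Gamma_s,\Gamma_t)$ with Euler numbers $\kappa_e h(e)$ has $(s,h,t)$ admissible and equals $\xi_{(s,h,t)}$.

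Let $x=(s,h,t)$ and $y=(t,h',r)$. The stack of $\xi_x$ and $\xi_y$ has Euler numbers $\kappa_e (h+h')(e)$, so is overtwisted unless $xy$ is admissible.

If $xy$ is admissible, use lemma \ref{lem:concat} to build a model for it from concatenated runs. Then raise by $N$ the heights of all letters coming from $y$, leaving the $f_p$ and the collar unchanged. The two halves of each bypass move together, so this is again a model for $xy$. For large $N$, the surface $\Sigma \times \{N/2\}$ lies above all half-bypasses from $x$ and below all those from $y$, and has dividing set $\Gamma_t$. It cuts $\xi_{xy}$ into two tight layers with Euler numbers $\kappa_e h(e)$ and $\kappa_e h'(e)$. These layers are therefore $\xi_x$ and $\xi_y$.
\end{proof}

\section{The homology of the strand algebra}
\label{sec:strands}

\subsection{Strand diagrams}

We recall the definitions from \cite{LOT18, Za09}. A \emph{strand diagram} is a bijection $\phi \colon S \to T$ between sets of places, with $\phi(a)$ on the same segment as $a$ and $\phi(a) \geq a$. The strand from $a$ to $\phi(a)$ is \emph{horizontal} if $\phi(a)=a$, and \emph{moving} otherwise. A \emph{crossing} is a pair $c<d$ on one segment with $\phi(c)>\phi(d)$.

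The product of two diagrams is their concatenation if their ends match and their numbers of crossings add; otherwise it is zero. To \emph{resolve} a crossing is to exchange the ends of its two strands. The differential $\partial\phi$ is the sum of the resolutions which lower the number of crossings by exactly one. These are the resolutions of crossings $c<d$ for which
\begin{equation}
\label{eqn:allowed}
\text{there is no $a \in S$ with } c<a<d \text{ and } \phi(c)>\phi(a)>\phi(d).
\end{equation}

Take a diagram in which neither $S$ nor $T$ contains a whole matched pair. Sum all diagrams obtained from it by moving any set of its horizontal strands to the matched places. We call such a sum a \emph{generator}, and call the pairs carrying its horizontal strands \emph{dotted}. The generators form a $\Z_2$-basis of the differential algebra $\A(\ZZ)$.

Each generator has a triple $x=(s,h,t)$, where $s_p=|S \cap p|$, $t_p=|T \cap p|$, and $h(e)$ is the number of strands covering the step $e$. Hence $\A(\ZZ)$ is a direct sum of complexes $\A_x$. We have $\A_x\A_y \subseteq \A_{xy}$ when $xy$ is defined, and $\A_x\A_y=0$ otherwise.

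\subsection{Repeated steps}

\begin{lem}
\label{lem:acyclic}
If $h(e) \geq 2$ for some step $e$, then $H(\A_{(s,h,t)})=0$.
\end{lem}

\begin{proof}
Work on the segment containing $e$, and let $a$ be its first place with $h(a^+) \geq 2$. At most one strand begins at $a$, so $h(a^-)=1$ and $h(a^+)=2$. Thus in each diagram $\phi$ a moving strand begins at $a$, and exactly one strand passes over $a$, beginning at some $b<a$. All other strands beginning below $a$ end below $a$.

Call $\phi$ \emph{crossed} if $\phi(b)>\phi(a)$, and \emph{uncrossed} otherwise. Exchanging these two ends does not affect horizontal strands, so it gives a bijection $\tau$ from crossed to uncrossed generators.

We claim that for crossed $\phi$, the uncrossed part of $\partial\phi$ is $\tau\phi$. The crossing $b<a$ satisfies \eqref{eqn:allowed}, so $\tau\phi$ occurs. Consider any other crossing $c<d$. If $d<a$ or $c>a$, or the crossing is on another segment, resolving it changes neither $\phi(a)$ nor the end of the strand passing over $a$. If $c=a$, resolving it lowers $\phi(a)$. In these cases the result is still crossed. There remains $c<a<d$, which forces $c=b$. The result is uncrossed only if $\phi(d)<\phi(a)$, and then $a$ violates \eqref{eqn:allowed}. This proves the claim.

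So $\partial$ is injective on the span of the crossed generators. Its rank is then at least half the dimension of the complex, and the homology vanishes.
\end{proof}

\subsection{Local homology and multiplication}

Suppose now that $h \leq 1$. The moving strands of a generator are then obtained by breaking the support of $h$ at some of the \emph{covered} places, those with $h(a^-)=h(a^+)=1$. A generator is specified by its breaks and its dotted pairs, and the constraints on these choices involve one pair at a time. The only crossings come from horizontal strands at covered places. Each satisfies \eqref{eqn:allowed}, and resolving it replaces the dots on that pair by a break at that place. Therefore
\begin{equation}
\label{eqn:tensor}
\A_{(s,h,t)} = \bigotimes_p C_p
\end{equation}
as complexes, where $C_p$ is spanned by the permitted choices at $p$.

A run determines a choice at $p$ by the following rule.
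\begin{quote}
A moving strand begins at a place $a$ if the first letter is $a^+$, and ends at $a$ if the last letter is $a^-$. The pair is dotted if the run is empty and in state $1$.
\end{quote}

\begin{lem}
\label{lem:local}
If the used sides of $p$ form a run from $s_p$ to $t_p$, then $H(C_p) \cong \Z_2$, generated by the choice which any such run determines. Otherwise $H(C_p)=0$.
\end{lem}

\begin{proof}
Call a place $a$ a \emph{rise} if $h(a^-)<h(a^+)$, and a \emph{fall} if $h(a^-)>h(a^+)$. A strand must begin at each rise and end at each fall.

If $p$ contains a rise or fall, there is no room at $p$ for a break or dots. So $C_p$ is one-dimensional when $s_p$ is the number of rises and $t_p$ the number of falls, and is zero otherwise. Two rises or two falls occur precisely when the used sides are an opposite pair. In the remaining cases the used sides form a proper cyclic interval. There is a rise when it begins with an odd side, and a fall when it ends with an even side, so the condition is that it be a run from $s_p$ to $t_p$.

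Otherwise the used sides are those adjacent to the $m$ covered places of $p$, where $m=0,1$ or $2$. If $s_p \neq t_p$, there is no run and $C_p=0$. If $s_p=t_p=0$, there is a run and $C_p$ is one-dimensional. If $s_p=t_p=1$, there is a run unless $m=1$. Here $C_p$ has one dotted element, whose differential is the sum of the $m$ broken elements. Its homology is generated by the dotted element if $m=0$, vanishes if $m=1$, and is generated by either broken element if $m=2$.
\end{proof}

\begin{prop}
\label{prop:strands}
The algebra $H(\A(\ZZ))$ has a basis $\mu_x$ indexed by admissible triples. If $xy$ is defined and admissible then $\mu_x\mu_y=\mu_{xy}$; otherwise $\mu_x\mu_y=0$.
\end{prop}

\begin{proof}
By lemmas \ref{lem:acyclic} and \ref{lem:local} and the K\"{u}nneth formula for \eqref{eqn:tensor}, $H(\A_x)$ is $\Z_2$ if $x$ is admissible and zero otherwise. Its nonzero class $\mu_x$ is represented by the crossingless generator determined by any choice of runs. So we need only compute $\mu_x\mu_y$ when $xy$ is admissible.

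In that case the runs concatenate, by lemma \ref{lem:concat}. Consider a pair whose intermediate state is $1$. If both runs are nonempty, the first ends with some $a^-$ and the second begins with $a^+$, so their strands meet at $a$. If just one is empty, exactly one of its two horizontal strands meets the other strand. If both are empty, the pair remains dotted. At a pair with intermediate state $0$ there is nothing to match. A concatenation of crossingless diagrams is crossingless, so the product is the generator determined by the concatenated runs, which represents $\mu_{xy}$.
\end{proof}

\section{The correspondence}
\label{sec:correspondence}

\begin{proof}[Proof of theorem \ref{thm:main}]
By propositions \ref{prop:contact} and \ref{prop:strands}, the map $\xi_x \mapsto \mu_x$ is a bijection between bases with the same multiplication table. It therefore extends to an isomorphism of $\Z_2$-algebras $CA(\Sigma,Q) \to H(\A(\ZZ))$, which necessarily preserves the unit.
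\end{proof}

Since the isomorphism preserves triples, it also has the finer properties recorded in \cite{Me19}. Tight contact structures on $M(\Gamma_s,\Gamma_t)$ correspond to homology classes from the idempotent $s$ to the idempotent $t$. If there are $k$ squares, Euler class $k-2i$ corresponds to diagrams with $i$ strands. Finally, by lemma \ref{lem:euler}, the relative Euler class corresponds to the homological grading $h$.

\end{document}
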